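\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Sb}{\overline{S}}
\newcommand{\un}{\underline{n}}
\newcommand{\la}{\lambda}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Irr}{Irr}
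\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[The number of simple modules]
{The number of simple modules of a restricted Lie algebra:
the Witt series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Feldvoss bounds the number of simple modules with a
given $p$-character of a restricted Lie algebra $\g$ by $p^{\MT(\g)}$,
where $\MT(\g)$ is the largest dimension of a torus. The conjecture is
proved for the whole Witt series $W(m;\un)$, for all $p$-characters and
in every positive characteristic. More generally, we show that any
restricted subalgebra of the Jacobson-Witt algebra $W(n)$ has at most
$p^n$ simple modules with a given $p$-character, and this bound is
sharp. The proof rests on an exact sum formula for composition
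multiplicities, valid for any restricted Lie algebra and any restricted
subalgebra. The conjecture follows for a class of Lie algebras which is
closed under extensions and also contains the solvable ones.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $\g$ be a finite-dimensional restricted Lie algebra over an
algebraically closed field $K$ of characteristic $p>0$. For
$\chi\in\g^*$, denote by $\ell_\chi(\g)$ the number of isomorphism
classes of simple modules of the reduced enveloping algebra
$U_\chi(\g)$. Denote by $\MT(\g)$ the largest dimension of a torus in
$\g$. Feldvoss conjectured that
\begin{equation}\label{eq:conj}
\ell_\chi(\g)\le p^{\MT(\g)}\qquad\text{for all }\chi\in\g^*;
\end{equation}
see the introduction of \cite{FSW}. For the classical simple Lie
algebras the conjecture appears in Humphreys \cite[Section~10]{Hum}. It
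is one of the open problems on Lie algebras of Cartan type collected by
Benkart and Feldvoss \cite[Conjecture~3.4, Problem~12]{BF}.

Feldvoss, Siciliano and Weigel \cite[Theorem~3.1]{FSW} proved
\eqref{eq:conj} for solvable $\g$, extending results of Strade and of
Feldvoss. Their argument needs the projective cover of the trivial module
to have dimension $p^{\dim\g-\MT(\g)}$, and they showed that for $p>3$
this happens only when $\g$ is solvable. For classical $\g$ and $p$
larger than the Coxeter number, the simple modules are counted by Euler
characteristics of Springer fibers \cite{BMR}.

\subsection{}
The basic Lie algebra of Cartan type is the Jacobson-Witt algebra
\[
W(n)=\Der\Oo(n),\qquad
\Oo(n)=K[x_1,\dots,x_n]/(x_1^p,\dots,x_n^p).
\]
It is the restricted member of the Witt series $W(m;\un)$, where
$\un=(n_1,\dots,n_m)$ (see Section~\ref{subsec:witt}). We write
$|\un|=n_1+\dots+n_m$.

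The simple modules of $W(1)$ were found by Chang \cite{Ch}. For Witt
algebras of arbitrary rank, they have been described under restrictions
on the $p$-character, such as a bound on its height (see \cite{Ho, HZ,
SY}, and \cite{BF} for further references). To our knowledge,
\eqref{eq:conj} was not known for $W(n)$ with general $n$ and $\chi$. We
prove it without describing the simple modules.

\begin{thma}[Theorem~\ref{thm:witt}]
Let $\g$ be the minimal $p$-envelope of $W(m;\un)$. Then
$\ell_\chi(\g)\le p^{|\un|}\le p^{\MT(\g)}$ for every $\chi\in\g^*$. For
$\g=W(n)$ we have $\ell_\chi(\g)\le\ell_0(\g)=p^n$.
\end{thma}

The upper bound is a case of the following theorem, in which $\g$ is
arbitrary.

\begin{thmb}[Theorem~\ref{thm:bound}]
Let $\g\to W(n)$ be a homomorphism of restricted Lie algebras with kernel
$\n$. Then
$\ell_\chi(\n)\le\ell_\chi(\g)\le p^n\,\ell_\chi(\n)$ for every
$\chi\in\g^*$.
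\end{thmb}

In particular, a restricted subalgebra of $W(n)$, or of $\gl(n)$, has at
most $p^n$ simple modules with any given $p$-character.

\subsection{}
Behind this inequality there is an identity. Write $\Irr_\chi(\g)$ for
the set of isomorphism classes of simple $U_\chi(\g)$-modules.

\begin{thmc}[Theorem~\ref{thm:sum}]
Let $\h$ be a restricted subalgebra of codimension $n$ in $\g$, and let
$\n$ be the largest ideal of $\g$ contained in $\h$. Then for every
$\chi\in\g^*$,
\[
\sum_{L\in\Irr_\chi(\g)}\ \sum_{V\in\Irr_\chi(\h)}
[\Res L:V]\,[\Ind V:L]=p^n\,\ell_\chi(\n).
\]
\end{thmc}

Each $L$ contributes at least $1$ to this sum. The individual
multiplicities are out of reach, but the sum is the trace of an operator
on a Grothendieck group, namely of tensoring with the truncated symmetric
algebra of $\g/\h$. Since a Lie algebra acts trivially on Frobenius
twists, this operator has no eigenvalues other than $0$ and $p^n$. A
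positivity argument then gives the multiplicity of $p^n$.

The separate ingredients are familiar. The class of a truncated symmetric
algebra is the Bott element of $K$-theory, which Pink and R\"ossler
\cite{PR} used together with the Frobenius morphism. The stochastic
matrices in our proof are those of the tensor product Markov chains
studied in \cite{BDLT}. We also use elementary Clifford theory, and the
Burnside-type theorem on tensor powers of a faithful module (cf.
\cite{FK}). We include proofs of what is needed from these sources.

\subsection{}
We say that a restricted Lie algebra is of \emph{full rank} if, for some
$n$, it contains an $n$-dimensional torus and is isomorphic to a
restricted subalgebra of $W(n)$.

\begin{thmd}[Theorem~\ref{thm:series}]
Suppose that $\g$ has a chain of restricted subalgebras
$0=\g_0\subset\g_1\subset\dots\subset\g_s=\g$, each an ideal in the next,
such that every $\g_i/\g_{i-1}$ is $p$-nilpotent or of full rank. Then
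\eqref{eq:conj} holds for $\g$.
\end{thmd}

This contains the theorem of \cite{FSW} on solvable Lie algebras, with a
different proof. Besides the $p$-envelopes of the Witt algebras, the
permitted factors include $\gl(n)$, $\mathfrak{sl}(n)$ for $p\nmid n$,
and the $p$-envelopes of the special and Hamiltonian algebras of
Example~\ref{ex:log}.

We do not settle \eqref{eq:conj} for every restricted Lie algebra. In
particular, for the restricted simple algebras of types $S$, $H$ and $K$
our bound is weaker than the conjectured one; see Remark~\ref{rem:SHK}.

\subsection{}
Section~\ref{sec:prelim} fixes the notation and treats induction and
restriction. The trace is computed in Section~\ref{sec:trace}, and
Theorems~B and~C are deduced in Section~\ref{sec:count}.
Section~\ref{sec:conj} contains the proofs of Theorems~A and~D, followed
by examples.

\emph{Convention}: The characteristic $p>0$ is arbitrary. Lie algebras
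and modules are finite-dimensional over $K$. The restriction of $\chi$ to
a subalgebra is again denoted by $\chi$.

\section{The preliminaries}\label{sec:prelim}

\subsection{Modules with a $p$-character}
A reference for this subsection is \cite[Chapters 2 and 5]{SF}. Let $\g$
be a restricted Lie algebra and $\chi\in\g^*$. The algebra $U_\chi(\g)$
is obtained from $U(\g)$ by imposing the relations
\begin{equation}\label{eq:red}
x^p=x^{[p]}+\chi(x)^p\qquad(x\in\g).
\end{equation}
Modules over $U_0(\g)$ are called restricted. The tensor product of a
restricted module with a $U_\chi(\g)$-module is a $U_\chi(\g)$-module. If
$V$ and $V'$ are $U_\chi(\g)$-modules, then $\Hom_K(V,V')$ is restricted.

Let $G_\chi(\g)$ be the Grothendieck group of $U_\chi(\g)$-modules,
tensored with $\C$. It has the basis $\Irr_\chi(\g)$. We write $[M]$ for
the class of a module $M$, and $[M:L]$ for the multiplicity of a simple
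module $L$ in a composition series of $M$.

Let $\h$ be a restricted subalgebra of codimension $n$. By the PBW
theorem, $U_\chi(\g)$ is a free right $U_\chi(\h)$-module of rank $p^n$.
So the functor
\[
\Ind=U_\chi(\g)\otimes_{U_\chi(\h)}-
\]
is exact and multiplies dimensions by $p^n$. It is left adjoint to the
restriction functor $\Res$.

A restricted Lie algebra is \emph{$p$-nilpotent} if each of its elements
is killed by an iterate of the $p$-map. Its only simple restricted module
is then the trivial one. For any restricted ideal $\n$ of $\g$ one has
\cite[Lemma~1.2.6]{St}
\begin{equation}\label{eq:MT}
\MT(\g)=\MT(\n)+\MT(\g/\n).
\end{equation}

\subsection{The Witt algebras}\label{subsec:witt}
Let $\m$ be the maximal ideal of $\Oo(n)$ and let
$\partial_j=\partial/\partial x_j$. For $i\ge0$ put
\[
W(n)_{(i)}=\sum_{j=1}^n\m^{i+1}\partial_j.
\]
Then $W(n)_{(0)}$ is a restricted subalgebra of codimension $n$. The
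formula
$[\partial_i,\sum_jf_j\partial_j]=\sum_j\partial_i(f_j)\partial_j$
shows that the kernel of its action on $W(n)/W(n)_{(0)}$ is $W(n)_{(1)}$.
This kernel is $p$-nilpotent, because it maps $\m^k$ into $\m^{k+1}$ for
all $k$.

The divided power algebra $\Oo(1;r)$ has the basis $x^{(a)}$,
$0\le a<p^r$, and the product
$x^{(a)}x^{(b)}=\binom{a+b}{a}x^{(a+b)}$, which is zero if
$a+b\ge p^r$. It carries the derivation $\partial$ with $\partial1=0$ and
$\partial x^{(a)}=x^{(a-1)}$ for $a>0$. The generators $x^{(p^j)}$,
$0\le j<r$, identify it with $\Oo(r)$. Set
\[
\Oo(m;\un)=\bigotimes_{i=1}^m\Oo(1;n_i),\qquad
W(m;\un)=\bigoplus_{i=1}^m\Oo(m;\un)\,\partial_i,
\]
where $\partial_i$ now acts as $\partial$ on the $i$th factor. Thus
\begin{equation}\label{eq:embed}
W(m;\un)\subset\Der\Oo(m;\un)\cong W(|\un|).
\end{equation}
If a derivation $D$ centralizes $W(m;\un)$, then
$0=[D,f\partial_1]=D(f)\partial_1$ for all $f$, and so $D=0$. Hence the
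restricted subalgebra of $W(|\un|)$ generated by $W(m;\un)$ has zero
center. It is therefore the minimal $p$-envelope of $W(m;\un)$.

\subsection{The restriction of an induced module}
For a restricted $\h$-module $E$, let
\[
\Sb(E)=S(E)/(e^p\mid e\in E)=\bigoplus_{j\ge0}\Sb^{\,j}(E)
\]
be the truncated symmetric algebra. It is a restricted $\h$-module of
dimension $p^{\dim E}$, and $\Sb^{\,1}(E)=E$. If $E'$ is a submodule of
$E$, then $\Sb(E')$ is a submodule of $\Sb(E)$.

\begin{lemma}\label{lem:mackey}
Let $\h$ be a restricted subalgebra of $\g$ and let $V$ be a
$U_\chi(\h)$-module. Then $[\Res\Ind V]=[\Sb(\g/\h)\otimes V]$ in
$G_\chi(\h)$.
\end{lemma}

\begin{proof}
Let $F_j\subset\Ind V$ be the span of the vectors
$y_1\cdots y_i\otimes v$ with $i\le j$, $y_1,\dots,y_i\in\g$ and
$v\in V$. Put $F_{-1}=0$. For $x\in\h$ we have
\[
x(y_1\cdots y_j\otimes v)
=\sum_{i=1}^jy_1\cdots[x,y_i]\cdots y_j\otimes v
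+y_1\cdots y_j\otimes xv.
\]
So each $F_j$ is an $\h$-submodule, and multiplication defines a
surjective $\h$-homomorphism $\g^{\otimes j}\otimes V\to F_j/F_{j-1}$.
This map is symmetric in $y_1,\dots,y_j$. It vanishes if $y_j\in\h$, and
by \eqref{eq:red} it vanishes if $p$ of the $y_i$ coincide. We obtain a
surjection
\[
\Sb(\g/\h)\otimes V\longrightarrow\bigoplus_{j\ge0}F_j/F_{j-1}.
\]
Both sides have dimension $p^{\dim\g/\h}\dim V$, so it is an
isomorphism.
\end{proof}

\subsection{The restriction to an ideal}

\begin{lemma}\label{lem:clifford}
Let $\n$ be a restricted ideal of $\g$.
\begin{enumerate}
\item For $V\in\Irr_\chi(\g)$, all composition factors of $V|_\n$ are
isomorphic to one module $\pi(V)$. The map
$\pi:\Irr_\chi(\g)\to\Irr_\chi(\n)$ is surjective.
\item If $\pi(V)=\pi(V')$, then $[M\otimes V:V']>0$ for some simple
restricted $\g/\n$-module $M$.
\item If $\g/\n$ is $p$-nilpotent, then $\ell_\chi(\g)=\ell_\chi(\n)$.
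\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $X\in\Irr_\chi(\n)$. Since $\n$ acts trivially on $\g/\n$,
Lemma~\ref{lem:mackey} shows that every $\n$-composition factor of
$\Ind_\n^\g X$ is isomorphic to $X$. Now $V$ is a quotient of
$\Ind_\n^\g X$ for any simple $\n$-submodule $X$ of $V$, so $\pi(V)$ is
well defined. For arbitrary $X$, any simple quotient of $\Ind_\n^\g X$ is
mapped to $X$ by $\pi$.

(2) The $\n$-module $\pi(V)$ is a quotient of $V$ and a submodule of
$V'$. Hence $H=\Hom_\n(V,V')$ is nonzero. It is a $\g$-submodule of
$\Hom_K(V,V')$ killed by $\n$, and thus a restricted $\g/\n$-module. The
evaluation map $H\otimes V\to V'$ is a nonzero $\g$-homomorphism. So $V'$
occurs in $M\otimes V$ for some composition factor $M$ of $H$.

(3) In this case the module $M$ in (2) is trivial, so $\pi$ is also
injective.
\end{proof}

\section{Tensor products with truncated symmetric algebras}
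\label{sec:trace}

In this section, $\h$ is a restricted Lie algebra, $\chi\in\h^*$, and $E$
is a restricted $\h$-module of dimension $n$. Let $\fa$ be the kernel of
$\h\to\gl(E)$, and let $\pi:\Irr_\chi(\h)\to\Irr_\chi(\fa)$ be the map of
Lemma~\ref{lem:clifford}.

\subsection{The trace formula}
Consider the linear operator
\[
\Theta:G_\chi(\h)\longrightarrow G_\chi(\h),\qquad
[V]\longmapsto[\Sb(E)\otimes V].
\]

\begin{theorem}\label{thm:trace}
The trace of $\Theta$ is given by
\[
\sum_{V\in\Irr_\chi(\h)}[\Sb(E)\otimes V:V]=p^n\,\ell_\chi(\fa).
\]
\end{theorem}

This is clear for $n=0$, so assume $n\ge1$. The proof uses two lemmas.

\begin{lemma}\label{lem:eigen}
Every eigenvalue of $\Theta$ is equal to $0$ or $p^n$.
\end{lemma}

\begin{proof}
Formal characters identify the Grothendieck ring of rational
$GL(E)$-modules with
\[
\Lambda=\Z[z_1^{\pm1},\dots,z_n^{\pm1}]^{S_n}
=\Z[e_1,\dots,e_n,e_n^{-1}],
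\]
where $e_i$ is the $i$th elementary symmetric polynomial (see
\cite[Chapters II.2 and II.5]{Jan}). By differentiation, a rational
$GL(E)$-module is a restricted $\gl(E)$-module, hence a restricted
$\h$-module. Tensor products therefore make $G_\chi(\h)$ a
$\Lambda$-module. The operator $\Theta$ is the action of the character of
$\Sb(E)$, which is
\[
\theta=\prod_{i=1}^n(1+z_i+\dots+z_i^{p-1}).
\]
The Frobenius twist of $\bigwedge^iE$ has character
$e_i(z_1^p,\dots,z_n^p)$, and $\gl(E)$ acts on it by zero. Consequently,
\begin{equation}\label{eq:frob}
e_i(z_1^p,\dots,z_n^p)\ \text{ acts on $G_\chi(\h)$ as the scalar }
\tbinom ni.
\end{equation}

Let $c$ be an eigenvalue of $\Theta$. As $\Lambda$ is commutative, the
corresponding eigenspace contains a common eigenvector for $\Lambda$.
This vector gives a ring homomorphism $\varphi:\Lambda\to\C$ with
$\varphi(\theta)=c$. Choose $\zeta_1,\dots,\zeta_n\in\C$ with
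$e_i(\zeta_1,\dots,\zeta_n)=\varphi(e_i)$ for all $i$. They are nonzero
since $e_n$ is invertible, and $\varphi$ is the evaluation
$z_i\mapsto\zeta_i$. By \eqref{eq:frob},
\[
\prod_{i=1}^n(t-\zeta_i^p)=(t-1)^n.
\]
Thus every $\zeta_i$ is a $p$th root of unity. If they all equal $1$,
then $c=p^n$. Otherwise a factor of $\varphi(\theta)$ vanishes and $c=0$.
\end{proof}

For $V,V'\in\Irr_\chi(\h)$, write $V\to V'$ if
$[\Sb(E)\otimes V:V']>0$.

\begin{lemma}\label{lem:path}
There is a path $V=V_0\to V_1\to\dots\to V_j=V'$, with $j\ge0$, if and
only if $\pi(V)=\pi(V')$.
\end{lemma}

\begin{proof}
Since $\fa$ acts trivially on $\Sb(E)$, the map $\pi$ is constant along
any path.

For the converse, we first show that every simple restricted
$\h/\fa$-module $M$ is a composition factor of some $E^{\otimes j}$. The
Hopf algebra $U_0(\gl(E))$ is dual to the coordinate algebra of the first
Frobenius kernel of $GL(E)$ \cite[I.9.6]{Jan}, that is, to
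\[
K[X_{ab}\mid 1\le a,b\le n]/(X_{ab}^p-\delta_{ab}).
\]
This algebra is spanned by the matrix coefficients of
$T=\bigoplus_{j=0}^NE^{\otimes j}$ for $N$ large. So $T$ is a faithful
module over $U_0(\gl(E))$, and hence over the subalgebra $U_0(\h/\fa)$. A
primitive idempotent of $U_0(\h/\fa)$ belonging to $M$ then acts
nontrivially on $T$, which means that $[T:M]>0$.

Now assume $\pi(V)=\pi(V')$. By Lemma~\ref{lem:clifford}(2) and the
previous paragraph, $[E^{\otimes j}\otimes V:V']>0$ for some $j$. Since
$E$ is a direct summand of $\Sb(E)$, the coefficient of $[V']$ in
$\Theta^j[V]$ is positive. This gives a path of length $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
Define a matrix $P$, with rows and columns indexed by $\Irr_\chi(\h)$, by
\[
P(V,V')=\frac{[\Sb(E)\otimes V:V']\,\dim V'}{p^n\dim V}.
\]
It is conjugate to the transpose of the matrix of $p^{-n}\Theta$. By
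Lemma~\ref{lem:eigen}, its eigenvalues lie in $\{0,1\}$.

The entries of $P$ are nonnegative, and each row has sum $1$ because
$\dim\Sb(E)=p^n$. The same holds for all powers of $P$, so these powers
are bounded. It follows that all Jordan blocks of $P$ with eigenvalue $1$
have size one. Hence the trace of $P$ equals the dimension of the space
of functions $f:\Irr_\chi(\h)\to\mathbb R$ such that
\begin{equation}\label{eq:harm}
f(V)=\sum_{V'}P(V,V')f(V')\qquad\text{for all }V.
\end{equation}

By Lemma~\ref{lem:path}, only modules $V'$ in the same fiber of $\pi$ as
$V$ contribute to this sum. So every function which is constant on the
fibers satisfies \eqref{eq:harm}. Conversely, let $f$ satisfy
\eqref{eq:harm}, and suppose that its maximum on a given fiber is
attained at $V$. Then \eqref{eq:harm} forces $f(V')=f(V)$ whenever
$V\to V'$. By Lemma~\ref{lem:path} again, $f$ is constant on that fiber.

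As $\pi$ is surjective, it has $\ell_\chi(\fa)$ fibers. Therefore $P$ has
trace $\ell_\chi(\fa)$, and $\Theta$ has trace $p^n\ell_\chi(\fa)$.
\end{proof}

\subsection{A first consequence}
The degree zero component of $\Sb(E)$ is trivial, so each term of the sum
in Theorem~\ref{thm:trace} is at least $1$. If $E$ is faithful, then
$U_\chi(\fa)=K$ and we get the following.

\begin{corollary}\label{cor:linear}
If $\h$ is a restricted subalgebra of $\gl(n)$, then
$\ell_\chi(\h)\le p^n$ for all $\chi\in\h^*$.
\end{corollary}

\begin{example}
Take $\h=\gl(n)$, $E=K^n$ and $\chi=0$. There are $p^n$ simple restricted
modules $V$. In this case Theorem~\ref{thm:trace} says that each $V$
occurs exactly once in $\Sb(E)\otimes V$.
\end{example}

Corollary~\ref{cor:linear} is of little use for $W(n)$, whose natural
module has dimension $p^n$. In the next section we apply
Theorem~\ref{thm:trace} to the action of a subalgebra $\h$ on $\g/\h$
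instead.

\section{The number of simple modules}\label{sec:count}

For a restricted subalgebra $\h$ of $\g$ and $\chi\in\g^*$, set
\[
\sigma_\chi(\g,\h)=\sum_{L\in\Irr_\chi(\g)}\ \sum_{V\in\Irr_\chi(\h)}
[\Res L:V]\,[\Ind V:L].
\]

\subsection{The sum formula}
Let $\n$ be the largest ideal of $\g$ contained in $\h$. The restricted
subalgebra generated by $\n$ is again an ideal contained in $\h$, so $\n$
is restricted.

\begin{theorem}\label{thm:sum}
We have $\sigma_\chi(\g,\h)=p^{\dim\g/\h}\,\ell_\chi(\n)$ for every
$\chi\in\g^*$.
\end{theorem}

We first identify $\sigma_\chi(\g,\h)$ with a trace of the kind computed
in Section~\ref{sec:trace}.

\begin{lemma}\label{lem:sigma}
We have
\[
\ell_\chi(\g)\le\sigma_\chi(\g,\h)
=\sum_{V\in\Irr_\chi(\h)}[\Sb(\g/\h)\otimes V:V].
\]
\end{lemma}

\begin{proof}
Given $L\in\Irr_\chi(\g)$, choose a simple $\h$-submodule $V$ of $L$.
Then $L$ is a quotient of $\Ind V$, so $[\Res L:V]\,[\Ind V:L]\ge1$. This
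proves the inequality. For fixed $V$, exactness of $\Res$ gives
\[
\sum_L[\Ind V:L]\,[\Res L:V]=[\Res\Ind V:V],
\]
and the equality follows from Lemma~\ref{lem:mackey}.
\end{proof}

\begin{lemma}\label{lem:core}
Let $\fa=\{x\in\h\mid[x,\g]\subset\h\}$ be the kernel of the action of
$\h$ on $\g/\h$. Then $\n\subset\fa$, and $\fa/\n$ is $p$-nilpotent.
\end{lemma}

\begin{proof}
Put $\h_{-1}=\g$, $\h_0=\h$, and
$\h_{i+1}=\{x\in\h_i\mid[x,\g]\subset\h_i\}$ for $i\ge0$. Then
$\fa=\h_1$. The intersection of the $\h_i$ is an ideal of $\g$ containing
every ideal that lies in $\h$. Hence $\h_i=\n$ for large $i$.

The Jacobi identity and induction on $i+j$ give
$[\h_i,\h_j]\subset\h_{i+j}$ for $i\ge0$ and $j\ge-1$. So for $x\in\fa$
and $e$ large,
\[
[x^{[p]^e},\g]=(\ad x)^{p^e}(\g)\subset\n.
\]
Then $\n+Kx^{[p]^e}$ is an ideal of $\g$ contained in $\h$, whence
$x^{[p]^e}\in\n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
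By Lemma~\ref{lem:sigma} and Theorem~\ref{thm:trace} with $E=\g/\h$, we
have $\sigma_\chi(\g,\h)=p^{\dim\g/\h}\ell_\chi(\fa)$. By
Lemmas~\ref{lem:core} and~\ref{lem:clifford}(3),
$\ell_\chi(\fa)=\ell_\chi(\n)$.
\end{proof}

Theorem~\ref{thm:sum} and Lemma~\ref{lem:sigma} yield the following.

\begin{corollary}
If $\h$ contains no nonzero ideal of $\g$, then
$\ell_\chi(\g)\le p^{\dim\g/\h}$ for every $\chi\in\g^*$.
\end{corollary}

\subsection{Lie algebras of vector fields}
In the next theorem no transitivity is assumed.

\begin{theorem}\label{thm:bound}
Let $\rho:\g\to W(n)$ be a homomorphism of restricted Lie algebras with
kernel $\n$. Then for every $\chi\in\g^*$,
\[
\ell_\chi(\n)\le\ell_\chi(\g)\le p^n\,\ell_\chi(\n).
\]
\end{theorem}

\begin{proof}
The first inequality follows from Lemma~\ref{lem:clifford}(1). For the
second, let
\[
\h=\rho^{-1}(W(n)_{(0)}),\qquad E=W(n)/W(n)_{(0)}.
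\]
Then $E$ is a restricted $\h$-module of dimension $n$. By
Section~\ref{subsec:witt}, the kernel of $\h\to\gl(E)$ is
$\fa=\rho^{-1}(W(n)_{(1)})$, and $\fa/\n$ is $p$-nilpotent. So
$\ell_\chi(\fa)=\ell_\chi(\n)$ by Lemma~\ref{lem:clifford}(3).

The map $\rho$ induces an embedding of $\h$-modules $\g/\h\to E$, and
hence an embedding $\Sb(\g/\h)\to\Sb(E)$. By Lemma~\ref{lem:sigma} and
Theorem~\ref{thm:trace},
\[
\ell_\chi(\g)\le\sum_V[\Sb(\g/\h)\otimes V:V]
\le\sum_V[\Sb(E)\otimes V:V]=p^n\,\ell_\chi(\n),
\]
where $V$ runs over $\Irr_\chi(\h)$.
\end{proof}

\section{The conjecture of Feldvoss}\label{sec:conj}

\subsection{The Witt series}

\begin{theorem}\label{thm:witt}
Let $\g$ be the minimal $p$-envelope of $W(m;\un)$. Then $\g$ is of full
rank, and
\[
\ell_\chi(\g)\le p^{|\un|}\le p^{\MT(\g)}\qquad
\text{for every }\chi\in\g^*.
\]
For $\g=W(n)$ we have $\ell_\chi(\g)\le\ell_0(\g)=p^n$.
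\end{theorem}

It remains to exhibit a large torus and enough restricted modules. Both
facts are well known, and we verify them in every characteristic.

\begin{lemma}\label{lem:torus}
The minimal $p$-envelope of $W(m;\un)$ contains a torus of dimension
$|\un|$.
\end{lemma}

\begin{proof}
Let $q=p^r$ and $D=(1+x^{(q-1)})\partial\in W(1;r)$. Then $D$ kills $1$
and permutes cyclically the $q-1$ vectors
\[
1+x^{(q-1)},\quad x^{(q-2)},\quad\dots,\quad x^{(1)}.
\]
(For $q=2$ the list consists of $1+x^{(1)}$ alone.) These vectors and $1$
form a basis of $\Oo(1;r)$. So $D$ has minimal polynomial $t^q-t$, and
$D,D^p,\dots,D^{p^{r-1}}$ span a torus of dimension $r$.

Take one such torus for each tensor factor of $\Oo(m;\un)$. These tori
commute, and their sum is direct because each acts faithfully on its own
factor and by zero on the others.
\end{proof}

\begin{lemma}\label{lem:restricted}
We have $\ell_0(W(n))\ge p^n$.
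\end{lemma}

\begin{proof}
Write $W(n)=\fu^-\oplus\ft\oplus\fu^+$, where
$\ft=\sum_iKx_i\partial_i$ and
\[
\fu^-=\sum_jK\partial_j+\sum_{i>j}Kx_i\partial_j,\qquad
\fu^+=\sum_{i<j}Kx_i\partial_j+W(n)_{(1)}.
\]
Both $\fu^-$ and $\fu^+$ are $p$-nilpotent restricted subalgebras
normalized by the torus $\ft$. There are $p^n$ one-dimensional restricted
$\ft$-modules $K_\la$. Let $\fu^+$ act on $K_\la$ by zero, let $Z(\la)$
be the restricted $W(n)$-module induced from $\ft\oplus\fu^+$, and let
$L(\la)$ be a simple quotient of $Z(\la)$.

By the PBW theorem, $Z(\la)/\fu^-Z(\la)\cong K_\la$ as a $\ft$-module.
Its quotient $L(\la)/\fu^-L(\la)$ is nonzero, as $\fu^-$ is
$p$-nilpotent. So this quotient is $K_\la$, and the modules $L(\la)$ are
pairwise non-isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:witt}]
By Section~\ref{subsec:witt}, $\g$ is a restricted subalgebra of
$W(|\un|)$. Theorem~\ref{thm:bound} with $\n=0$ gives
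$\ell_\chi(\g)\le p^{|\un|}$. By Lemma~\ref{lem:torus},
$|\un|\le\MT(\g)$ and $\g$ is of full rank. The last assertion now
follows from Lemma~\ref{lem:restricted}.
\end{proof}

\subsection{Extensions}
Since Theorem~\ref{thm:bound} allows an arbitrary kernel, it can be
applied repeatedly.

\begin{theorem}\label{thm:series}
Let $0=\g_0\subset\g_1\subset\dots\subset\g_s=\g$ be a chain of
restricted subalgebras, each an ideal in the next. Assume that every
$\g_i/\g_{i-1}$ is $p$-nilpotent or of full rank. Then
$\ell_\chi(\g)\le p^{\MT(\g)}$ for every $\chi\in\g^*$.
\end{theorem}

\begin{proof}
We claim that for $1\le i\le s$,
\[
\ell_\chi(\g_i)\le p^{\MT(\g_i/\g_{i-1})}\,\ell_\chi(\g_{i-1}).
\]
If the quotient is $p$-nilpotent, this follows from
Lemma~\ref{lem:clifford}(3). If it is of full rank, there is a restricted
homomorphism $\g_i\to W(n)$ with kernel $\g_{i-1}$ and with
$n\le\MT(\g_i/\g_{i-1})$, and the claim follows from
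Theorem~\ref{thm:bound}. Now multiply these inequalities and use
\eqref{eq:MT}.
\end{proof}

\subsection{Some examples}

\begin{example}
A torus of dimension $r$ embeds in $W(r)$ as $\sum_iKx_i\partial_i$, so
it is of full rank. An abelian restricted Lie algebra is the direct sum
of a torus and a $p$-nilpotent ideal. If $\g$ is solvable, the restricted
subalgebras generated by the terms of its derived series form a chain of
ideals with abelian quotients. Thus Theorem~\ref{thm:series} applies, and
we recover \cite[Theorem~3.1]{FSW}.
\end{example}

\begin{example}
The linear vector fields give $\gl(n)\subset W(n)$, so $\gl(n)$ is of
full rank. For $n\ge2$, the action of $SL(n)$ on projective space gives a
restricted action of $\mathfrak{sl}(n)$ by derivations on the coordinate
ring $K[x_1,\dots,x_{n-1}]$ of an affine chart. This action descends to a
nonzero action on $\Oo(n-1)$. If $p\nmid n$, then $\mathfrak{sl}(n)$ is
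simple, so it embeds in $W(n-1)$ and is of full rank.
\end{example}

\begin{example}\label{ex:log}
Let $A=\F_p^n$. The group algebra $K[A]$, with basis $e^\alpha$
$(\alpha\in A)$, is isomorphic to $\Oo(n)$. Each additive map
$\la:A\to K$ defines a derivation
$\partial_\la:e^\beta\mapsto\la(\beta)e^\beta$, and these derivations
form a torus $\ft$ of dimension $n$. If $\la(\alpha)=0$, then
\[
(e^\alpha\partial_\la)^p=\partial_{\la^p},\qquad
\text{where }\la^p(\beta)=\la(\beta)^p.
\]
A restricted subalgebra of $\ft$ is spanned by derivations $\partial_\mu$
with $\mu:A\to\F_p$, so a proper one kills some $e^\beta$ with
$\beta\ne0$. Hence a restricted subalgebra of $\Der K[A]$ is of full rank
as soon as it contains a family of elements $e^\alpha\partial_\la$, with
$\la(\alpha)=0$, in which the maps $\la$ have no common zero other than
$0$. This applies to the restricted subalgebras generated by the
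following Lie algebras.
\begin{itemize}
\item[(i)] For $n\ge3$, the span of all $e^\alpha\partial_\la$ with
$\alpha\ne0$ and $\la(\alpha)=0$. It is the special algebra attached to
the logarithmic volume form.
\item[(ii)] The span of all $e^\alpha\partial_{\omega(\alpha,-)}$, where
$\omega:A\times A\to K$ is an alternating biadditive form with zero
radical. These are the Hamiltonian algebras of Block type, of dimension
$p^n-1$.
\end{itemize}
So \eqref{eq:conj} holds for these $p$-envelopes, and they may be used as
factors in Theorem~\ref{thm:series}.
\end{example}

\begin{remark}\label{rem:SHK}
Let $p>3$. The restricted simple algebras $S(n)\subset W(n)$,
$H(2r)\subset W(2r)$ and $K(2r+1)\subset W(2r+1)$ have maximal tori of
dimensions $n-1$, $r$ and $r+1$ \cite[Section~7.5]{St}. For them,
Theorem~\ref{thm:bound} bounds $\ell_\chi(\g)$ by
\[
p^{\MT(\g)+1},\qquad p^{2\MT(\g)},\qquad p^{2\MT(\g)-1},
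\]
respectively. This falls short of \eqref{eq:conj}. As
Theorem~\ref{thm:sum} is an equality, the loss lies in the inequality of
Lemma~\ref{lem:sigma}, where each simple module is counted only once.
\end{remark}

\begin{thebibliography}{BDLT}

\bibitem[BDLT]{BDLT} G. Benkart, P. Diaconis, M. Liebeck and P. H. Tiep,
\emph{Tensor product Markov chains}, J. Algebra \textbf{561} (2020),
17--83.

\bibitem[BF]{BF} G. Benkart and J. Feldvoss, \emph{Some problems in the
representation theory of simple modular Lie algebras}, Contemp. Math.
\textbf{652} (2015), 207--228, arXiv:1503.06762.

\bibitem[BMR]{BMR} R. Bezrukavnikov, I. Mirkovi\'c and D. Rumynin,
\emph{Localization of modules for a semisimple Lie algebra in prime
characteristic}, Ann. of Math. \textbf{167} (2008), 945--991.

\bibitem[Ch]{Ch} H.-J. Chang, \emph{\"Uber Wittsche Lie-Ringe}, Abh.
Math. Sem. Univ. Hamburg \textbf{14} (1941), 151--184.

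\bibitem[FK]{FK} J. Feldvoss and L. Klingler, \emph{Tensor powers and
projective modules for Hopf algebras}, Algebras and modules II, CMS Conf.
Proc. \textbf{24} (1998), 195--203.

\bibitem[FSW]{FSW} J. Feldvoss, S. Siciliano and T. Weigel,
\emph{Restricted Lie algebras with maximal $0$-PIM}, Transform. Groups
\textbf{21} (2016), 377--398. Numbering as in arXiv:1407.1902.

\bibitem[Ho]{Ho} R. Holmes, \emph{Simple modules with character height at
most one for the restricted Witt algebras}, J. Algebra \textbf{237}
(2001), 446--469.

\bibitem[HZ]{HZ} R. Holmes and C. Zhang, \emph{Some simple modules for
the restricted Cartan-type Lie algebras}, J. Pure Appl. Algebra
\textbf{173} (2002), 135--165.

\bibitem[Hum]{Hum} J. Humphreys, \emph{Modular representations of simple
Lie algebras}, Bull. Amer. Math. Soc. \textbf{35} (1998), 105--122.

\bibitem[Jan]{Jan} J. Jantzen, \emph{Representations of algebraic
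groups}, second edition, Amer. Math. Soc., Providence, 2003.

\bibitem[PR]{PR} R. Pink and D. R\"ossler, \emph{On the
Adams-Riemann-Roch theorem in positive characteristic}, Math. Z.
\textbf{270} (2012), 1067--1076.

\bibitem[SY]{SY} B. Shu and Y.-F. Yao, \emph{Irreducible representations
of the generalized Jacobson-Witt algebras}, Algebra Colloq. \textbf{19}
(2012), 53--72.

\bibitem[St]{St} H. Strade, \emph{Simple Lie algebras over fields of
positive characteristic I: Structure theory}, de Gruyter, Berlin, 2004.

\bibitem[SF]{SF} H. Strade and R. Farnsteiner, \emph{Modular Lie algebras
and their representations}, Marcel Dekker, New York, 1988.

\end{thebibliography}
\end{document}
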